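\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\bar}[1]{\underline{#1}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\de}{\partial}
\newcommand{\dr}{\partial_\varrho}
\newcommand{\da}{\partial^\alpha}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\bu}{\bm u}
\newcommand{\by}{\bm y}
\newcommand{\bff}{\bm f}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\h}{{\rm h}}
\newcommand{\nh}{{\rm nh}}

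\title[A short proof of the hydrostatic limit]{A short proof of the hydrostatic limit for stably stratified fluids with isopycnal diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchini and Duch\^ene proved that, for stably stratified inviscid flows with Gent--McWilliams thickness diffusivity $\kappa$, the hydrostatic equations are well-posed and approximate the free-surface Euler equations to first order in the shallow-water parameter $\mu$. We give a short, self-contained proof of both results.

A single energy estimate on the difference of the two solutions yields the lifespan of the non-hydrostatic solution and the convergence rate together. It uses a pressure corrector, the vorticity equation, and a weight on the diffusive part of the energy that is adapted to the time scale. The estimate also shows that the smallness threshold on $\mu$ can be chosen independently of $\kappa$.
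\end{abstract}

\maketitle

\section{Introduction}

An incompressible fluid of variable density $\rho$, moving under gravity $\mathsf g$ and subject to the eddy-induced advection of Gent and McWilliams \cite{GM}, obeys
\begin{equation}\label{euler}
\mathrm D\rho=0,\qquad \rho\,\mathrm Du+\nabla P=0,\qquad \rho\,\mathrm Dw+\de_zP+\mathsf g\rho=0,\qquad \nabla\cdot u+\de_zw=0 .
\end{equation}
Here $\nabla$ is the gradient in the horizontal variable $x\in\RR^d$, $(u,w)$ is the velocity, $P$ is the pressure, and
\[
\mathrm D=\de_t+(u+u_\star)\cdot\nabla+(w+w_\star)\de_z,\qquad
u_\star=\kappa\,\de_z\Big(\frac{\nabla\rho}{\de_z\rho}\Big),\qquad w_\star=-\kappa\,\nabla\cdot\Big(\frac{\nabla\rho}{\de_z\rho}\Big).
\]
The fluid lies between a flat bottom and a free surface, and has no viscosity. In a shallow layer one expects the vertical acceleration $\mathrm Dw$ to be negligible. Deleting it gives the \emph{hydrostatic equations}. Bianchini and Duch\^ene \cite{BD} justified this approximation for stably stratified flows of finite regularity.

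\emph{The purpose of this paper is to give a simpler proof of their two theorems, with the same time scale and the same uniformity with respect to $\kappa$.}

\subsection{Earlier results on the hydrostatic limit}
For viscous fluids the limit was justified by Az\'erad and Guill\'en \cite{AG} and, with a rate, by Li and Titi \cite{LT}. Without any regularization the hydrostatic equations can be ill-posed in Sobolev spaces \cite{Renardy}, even under stable stratification \cite{BCE}. The non-diffusive stratified Euler equations were studied by Desjardins, Lannes and Saut \cite{DLS} and by Fradin \cite{F1,F2}. The bounds of \cite{DLS,F1} are uniform in the shallow-water parameter when the amplitude and the shear are small in terms of that parameter. With thickness diffusivity, the hydrostatic equations have been compared with layered models in \cite{Adim,ABD}.

As far as we know, the original proof is the only one available for the theorems of \cite{BD}. It solves the hydrostatic system by vanishing viscosity. It then quasi-linearizes in turn the hydrostatic system, the non-hydrostatic system and the system for their difference. Convergence is first obtained at the rate $\mu^{1/2}$, and a second stability argument improves this to $\mu$. Our proof has no artificial viscosity, no separate uniform theory for the non-hydrostatic system, and only one convergence argument. It uses no lemma of \cite{BD}. The ideas that we borrow, from there and elsewhere, are identified in Section~\ref{S.strategy}.

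\subsection{Plan of the paper}
Section~\ref{S.main} states the results. Section~\ref{S.hydro} treats the hydrostatic system. In Section~\ref{S.nonhydro} we construct non-hydrostatic solutions for fixed parameters, and in Section~\ref{S.conv} we prove convergence. Appendix~\ref{S.app} contains the calculus inequalities.

\section{Main results}\label{S.main}

\subsection{The model in isopycnal coordinates}
We use the dimensionless formulation of \cite[Section~2.1]{BD}, in which the density $\varrho$ is the vertical coordinate. The domain is $\Omega=\RR^d\times(\rho_0,\rho_1)$, with $0<\rho_0<\rho_1$. The free surface is $\varrho=\rho_0$ and the bottom is $\varrho=\rho_1$. The unknowns $h$ and $u$ are the deviations of the thickness and of the horizontal velocity from given profiles $\bar h(\varrho)$ and $\bar u(\varrho)$. Put $If=\int_\varrho^{\rho_1}f\,d\varrho'$ and
\[
\eta=Ih,\qquad J=\bar h+h,\qquad U=\bar u+u,\qquad V=U-\kappa\frac{\nabla h}{J},\qquad D=\de_t+V\cdot\nabla .
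\]
Stable stratification means $\inf J>0$, and this is part of the definition of a solution. The non-hydrostatic system is
\begin{equation}\label{NH}
\begin{gathered}
\de_th+\nabla\cdot(JU)=\kappa\Delta h,\\
\varrho Du+\nabla P+\frac{\nabla\eta}{J}(\varrho\bar h+\dr P)=0,\qquad
\mu\varrho Dw-\frac{\dr P-\varrho h}{J}=0,\qquad P|_{\varrho=\rho_0}=0,
\end{gathered}
\end{equation}
together with the constraints
\begin{equation}\label{constraint}
J\nabla\cdot u+\nabla\eta\cdot\dr U-\dr w=0,\qquad w|_{\varrho=\rho_1}=0 .
\end{equation}
The hydrostatic system is
\begin{equation}\label{HY}
\de_th+\nabla\cdot(JU)=\kappa\Delta h,\qquad \varrho Du+\nabla\psi=0,
\end{equation}
where
\[
\psi=\psi[h]:=\rho_0\eta|_{\varrho=\rho_0}+\int_{\rho_0}^\varrho\eta\,d\varrho'=\varrho\eta+\int_{\rho_0}^\varrho\varrho'h\,d\varrho' .
\]

\subsection{Statement of the theorems}
For integers $0\le k\le s$, the space $H^{s,k}$ is defined by the norm
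\[
\|f\|_{s,k}^2=\sum_{|\alpha|\le s,\ \alpha_\varrho\le k}\|\da f\|_{L^2(\Omega)}^2 ,
\]
where $\alpha_\varrho$ counts the derivatives in $\varrho$. We write $H^s=H^{s,s}$ and $\|\cdot\|_s=\|\cdot\|_{s,s}$. The first result is \cite[Theorem~2.1]{BD}, where $s>2+d/2$ is assumed.

\begin{theorem}\label{T1}
Let $s,k\in\NN$ with $s>\frac{d+3}2$ and $2\le k\le s$, and let $\bar M,M,h_\star,h^\star>0$. There is $C>0$ with the following property. Suppose that $\kappa\in(0,1]$, that
\[
|\bar h|_{W^{k,\infty}}+|\bar u'|_{W^{k-1,\infty}}\le\bar M,
\]
and that $(h_0,u_0)\in H^{s,k}$ satisfies $h_\star\le\bar h+h_0\le h^\star$ and, with $\eta_0=Ih_0$,
\[
M_0:=\|\eta_0\|_{s,k}+\|u_0\|_{s,k}+\big|\eta_0|_{\varrho=\rho_0}\big|_{H^s}+\kappa^{1/2}\|h_0\|_{s,k}\le M .
\]
Define $T$ by
\[
T^{-1}=C\big(1+\kappa^{-1}(|\bar u'|_{L^2}^2+M_0^2)\big).
\]
Then \eqref{HY} has a unique solution $(h,u)\in C([0,T];H^{s,k})$ with these initial data. It satisfies $h_\star/2\le J\le2h^\star$ and
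\begin{multline*}
\sup_{[0,T]}\Big(\|\eta\|_{s,k}+\|u\|_{s,k}+\big|\eta|_{\varrho=\rho_0}\big|_{H^s}+\kappa^{1/2}\|h\|_{s,k}\Big)\\
+\kappa^{1/2}\|\nabla\eta\|_{L^2_TH^{s,k}}+\kappa^{1/2}\big|\nabla\eta|_{\varrho=\rho_0}\big|_{L^2_TH^s}+\kappa\|\nabla h\|_{L^2_TH^{s,k}}\le CM_0 .
\end{multline*}
\end{theorem}

Let $s_*$ be the least integer greater than $\frac{d+5}2$. A \emph{strong solution} of \eqref{NH}--\eqref{constraint} is a solution with $(h,u,w)\in C([0,T];H^{s_*})$ and $P\in L^2_TH^2$. This class contains those in which uniqueness is established in \cite[Propositions~4.3 and~5.3]{BD}.

\begin{theorem}\label{T2}
Let $p=s_*+4$. For any $s\in\NN$ and $\bar M,M,h_\star,h^\star>0$ there is $C>0$ with the following property. Suppose that $\kappa$, $(\bar h,\bar u)$ and $(h_0,u_0)$ satisfy the hypotheses of Theorem~\ref{T1} with both indices equal to $s+p$, and that $M_0>0$. Let $(h^\h,u^\h)$ be the resulting solution on $[0,T]$, and let $w_0$ be determined by \eqref{constraint}. If $\mu\in(0,1]$ and
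\begin{equation}\label{small}
C\mu^2M_0^2\le\kappa+|\bar u'|_{L^2}^2+M_0^2,
\end{equation}
then \eqref{NH}--\eqref{constraint} has a unique strong solution $(h^\nh,u^\nh,w^\nh)$ on $[0,T]$ with initial data $(h_0,u_0,w_0)$. It belongs to $C([0,T];H^s)$, and
\[
\|h^\nh-h^\h\|_{L^\infty_TH^s}+\|u^\nh-u^\h\|_{L^\infty_TH^s}\le C\mu M_0 .
\]
\end{theorem}

\begin{remark}
The hypothesis $\mu\le\kappa/(CM_0^2)$ of \cite[Theorem~2.2]{BD} implies \eqref{small} for $\mu\le 1$, so that theorem follows. Condition \eqref{small} also holds for all $\mu\le C^{-1/2}$, whatever the value of $\kappa$. The proof does not shorten the time interval: it applies on any $[0,T]$ on which the conclusion of Theorem~\ref{T1} holds with some constant.
\end{remark}

\begin{remark}
The bound $\mu\le1$ is not printed in the statement of \cite[Theorem~2.2]{BD}, but it is assumed in the proof (see Lemmas~4.1 and~5.2 there). In our argument $1$ can be replaced by any fixed number. Section~\ref{S.large} shows that the statement is false if $\mu$ has no upper bound.
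\end{remark}

\subsection{Strategy of the proofs}\label{S.strategy}
Three parameters appear throughout:
\begin{equation}\label{param}
\delta=|\bar u'|_{L^2},\qquad \theta=\kappa+\delta^2+M_0^2,\qquad \lambda=\theta/\kappa .
\end{equation}
Thus $T\approx\lambda^{-1}$, and we can afford the growth rate $\lambda$. By Young's inequality, a term that loses one horizontal derivative of $\eta$ is then harmless if its coefficient is $O(\sqrt\theta)$. All the nonlinear terms in the thickness equation are of this kind, and we treat them as a flux (Lemma~\ref{L.thick}).

From \cite{BD} we keep the hydrostatic energy and its cancellation, and the elliptic problem for the pressure, which adapts that of \cite{DLS}. We also keep the continuity argument on the difference of the two solutions, in the manner of \cite{KM}. We make three changes.

\emph{A corrector.} We add to the hydrostatic pressure its first correction, familiar from the derivation of the Green--Naghdi equations \cite{Lannes}. The consistency error then lies in the horizontal equation and has size $\mu$, so the optimal rate comes at once. Incompressibility is used to similar effect in \cite{LT}.

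\emph{A weight.} The quantity $(h,\sqrt\mu\nabla\eta)$, which contains all the coefficients of the pressure problem, solves a heat equation. We put it in the energy with weight $\theta$ rather than $\kappa$. The coefficients then stay bounded at top order, and all source terms fit under one majorant.

\emph{Vorticity.} We pair the pressure only with horizontal derivatives, which preserve the boundary conditions. Vertical derivatives are recovered from the curl and the divergence. This is classical for free-surface flows; see \cite{CS,CL}.

One term needs extra care, because the time scale involves only the $L^2$ norm of the shear. We handle it with a one-dimensional maximum principle (Lemma~\ref{L.press}).

\subsection{Notation and conventions}
\begin{itemize}
\item $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. The operators $\nabla$ and $\Delta$ act in $x$, and $\de$ is any first derivative in $(x,\varrho)$. The set $\cT_s$ consists of the multi-indices with $|\alpha|\le s$ and $\alpha_\varrho=0$.
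\item The constants in $\lesssim$ and $\approx$ depend on $d,\rho_0,\rho_1$, the regularity indices, and the fixed bounds $\bar M,M,h_\star,h^\star,K$. They never depend on $\kappa$, $\mu$ or $M_0$. In particular $\kappa\le\theta\lesssim1$.
\item After the change of frame $x\mapsto x-t\bar u(\rho_0)$ we may assume $\bar u(\rho_0)=0$. Then $|\bar u|_{H^1}\lesssim\delta$. Since $h(\cdot,\varrho)\in L^2(\RR^d)$, any lower bound for $J$ is also one for $\bar h$.
\item Integration by parts in $\varrho$ gives
\[
(\psi[f],g)=(If,Ig)+\rho_0\int_{\RR^d}(If\,Ig)|_{\varrho=\rho_0}\,dx .
\]
This is a scalar product, whose norm we denote by $\|\cdot\|_*$. We set
\[
N_{s,k}(f)^2=\sum_{\alpha\in\cT_s}\|\da f\|_*^2+\|f\|_{s-1,k-1}^2\approx\|If\|_{s,k}^2+\big|If|_{\varrho=\rho_0}\big|_{H^s}^2 ,
\]
and $N_s=N_{s,s}$. Note that $\|\psi[f]\|_{s,k}\lesssim N_{s,k}(f)$.
\item Energy identities at top order are justified by mollifying in $x$ and using Friedrichs' lemma: for a Lipschitz function $a$, the commutator of $a\nabla$ with a standard mollifier tends to zero strongly on $L^2$.
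\end{itemize}

\section{The hydrostatic system}\label{S.hydro}

In this section $s$ and $k$ are as in Theorem~\ref{T1}, and $N=N_{s,k}$.

\subsection{Linear estimates}
Let $L=\de_t+\bar u\cdot\nabla-\kappa\Delta$. For $F,G\in L^2_TH^{m,j}$ and data in $H^{m,j}$, the equation $Lf=G+\nabla\cdot F$ is solved by Fourier transform in $x$. The solution satisfies $f\in C([0,T];H^{m,j})$, $\nabla f\in L^2_TH^{m,j}$ and
\begin{equation}\label{heat}
\ddt\|f\|_{m,j}^2+\kappa\|\nabla f\|_{m,j}^2\le C\big(\|f\|_{m,j}^2+\|G\|_{m,j}^2+\kappa^{-1}\|F\|_{m,j}^2\big).
\end{equation}
To see this, test the differentiated equation with $\da f$ and use $\|[\da,\bar u]\cdot\nabla f\|\lesssim\|f\|_{m,j}$.

Next let $m>\frac{d+3}2$, $2\le j\le m$ and $V-\bar u\in L^1_TH^{m,j}$. By Lemma~\ref{L.calc}(c),
\begin{equation}\label{commV}
\|[\da,V]\cdot\nabla f\|\lesssim(1+\|V-\bar u\|_{m,j})\|f\|_{m,j}\qquad(|\alpha|\le m,\ \alpha_\varrho\le j),
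\end{equation}
and therefore
\begin{equation}\label{transport}
\ddt\|f\|_{m,j}\le C(1+\|V-\bar u\|_{m,j})\|f\|_{m,j}+\|Df\|_{m,j}.
\end{equation}
It follows that $Df=F\in L^1_TH^{m,j}$ has a unique solution in $C([0,T];H^{m,j})$ for data in $H^{m,j}$. Indeed, one smooths $V$, $F$ and the data, integrates along characteristics, and passes to the limit. Continuity in time holds because each $\da f$ solves a transport equation with source in $L^1_TL^2$.

Finally, the thickness equation can be written as $Lh=-\nabla\cdot(Ju)$, or as $\de_tJ+\nabla\cdot(JV)=0$. The second form gives
\begin{equation}\label{weighted}
\ddt(\varrho Jf,f)=2(\varrho JDf,f).
\end{equation}

The next lemma serves for both theorems.

\begin{lemma}\label{L.thick}
Suppose that $L\dot h=-\nabla\cdot(J\dot u+\dot hy)$, where $J=\bar h+h$ and $N(h)+\|y\|_{s,k}\lesssim\sqrt\theta$. Then, with $\dot\psi=\psi[\dot h]$,
\[
\ddt N(\dot h)^2+\kappa N(\nabla\dot h)^2\le2\sum_{\alpha\in\cT_s}(\nabla\da\dot\psi,J\da\dot u)+C\lambda\big(N(\dot h)^2+\|\dot u\|_{s,k}^2\big).
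\]
\end{lemma}

\begin{proof}
For $\alpha\in\cT_s$, apply $\da$ and test with $\da\dot\psi$:
\[
\ddt\|\da\dot h\|_*^2+2\kappa\|\nabla\da\dot h\|_*^2=2(\nabla\da\dot\psi,J\da\dot u+F_\alpha),
\]
where $F_\alpha=\da(h\dot u+\dot hy)-h\da\dot u+\bar u\,\da\dot h$. Lemma~\ref{L.dual} gives $\|F_\alpha\|_*\lesssim\sqrt\theta\,(N(\dot h)+\|\dot u\|_{s,k})$, and
\[
2(\nabla\da\dot\psi,F_\alpha)\le\kappa\|\nabla\da\dot h\|_*^2+\kappa^{-1}\|F_\alpha\|_*^2 .
\]
For the remaining part of $N$, use \eqref{heat} in the algebra $H^{s-1,k-1}$, with $G=-\bar h\nabla\cdot\dot u$ and $F=-h\dot u-\dot hy$.
\end{proof}

\subsection{Small-time well-posedness}

\begin{proposition}\label{P.locH}
Fix $\kappa$ and the profiles. For $(h_0,u_0)\in H^{s,k}$ with $J_0=\bar h+h_0$ bounded away from zero, \eqref{HY} has a unique solution in $C([0,\tau];H^{s,k})$, and $\nabla h\in L^2_\tau H^{s,k}$. The time $\tau>0$ depends only on upper bounds for $\|(h_0,u_0)\|_{s,k}$ and $1/\inf J_0$.
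\end{proposition}

\begin{proof}
We use Picard iteration, as is done for layered models in \cite{Adim,ABD}. Let $\mathcal K$ be the set of pairs $(h,u)$ with $J\ge\frac12\inf J_0$ and
\[
\|(h,u)\|_{L^\infty_\tau H^{s,k}}+\|\nabla h\|_{L^2_\tau H^{s,k}}\le R .
\]
Map $(h,u)$ to the solution, with the given data, of
\[
Lh^+=-\nabla\cdot(Ju),\qquad Du^+=-\nabla\psi/\varrho .
\]
For $\tau\le1$, the norm of $Ju$ in $L^2_\tau H^{s,k}$ and the norms of $V-\bar u$ and $\nabla\psi$ in $L^1_\tau H^{s,k}$ are at most $C_R\sqrt\tau$. By \eqref{heat} and \eqref{transport}, $(h^+,u^+)$ satisfies the norm bound if $R$ is large and $\tau$ is small. The equation for $h^+$ gives $\|\de_th^+\|_{L^1_\tau L^\infty}\le C_R\sqrt\tau$, so the lower bound on $J$ is preserved too.

The set $\mathcal K$ is complete for the norm $\|(h,u)\|_{L^\infty_\tau L^2}+\|\nabla h\|_{L^2_\tau L^2}$. Take two elements at distance $\Lambda$. As $\nabla h$ is bounded, their values of $Ju$ differ by at most $C_R\sqrt\tau\Lambda$ in $L^2_\tau L^2$. Their values of $V$ and $\nabla\psi$ differ by at most the same amount in $L^1_\tau L^2$. Since $\nabla u^+$ is bounded and $\|\nabla\cdot V\|_{L^1_\tau L^\infty}\le C_R$, the $L^2$ heat and transport estimates show that the map is a contraction for small $\tau$.

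The fixed point is continuous in time by the linear theory. Any solution in $C([0,\tau];H^{s,k})$ has $\nabla h\in L^2_\tau H^{s,k}$ by \eqref{heat}, so the contraction estimate also gives uniqueness.
\end{proof}

\subsection{Large-time existence; proof of Theorem~\ref{T1}}
We may assume $M_0>0$. Set
\begin{gather*}
\cE=N(h)^2+\sum_{|\alpha|\le s,\ \alpha_\varrho\le k}(\varrho J\da u,\da u)+\kappa\|h\|_{s,k}^2,\\
\mathcal F(t)=\cE(t)+\int_0^t\big(\kappa N(\nabla h)^2+\kappa^2\|\nabla h\|_{s,k}^2\big).
\end{gather*}
Then $\cE(0)\approx M_0^2$. Consider an interval on which $\mathcal F\le4\cE(0)$ and $h_\star/2\le J\le2h^\star$. On it $N(h)+\|u\|_{s,k}\lesssim\sqrt\theta$ and $\|h\|_{s,k}^2\lesssim M_0^2/\kappa\le\lambda$. Lemma~\ref{L.calc}(b) gives
\[
\|V-\bar u\|_{s,k}\lesssim1+\kappa\|\nabla h\|_{s,k}+\kappa\|h\|_{s,k}^2\lesssim1+\kappa\|\nabla h\|_{s,k}.
\]

We estimate the three terms of $\cE$. For the first, use Lemma~\ref{L.thick} with $(\dot h,\dot u,y)=(h,u,0)$. For the second, apply \eqref{weighted} and \eqref{commV} to
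\[
D\da u=-[\da,V]\cdot\nabla u-\da(\nabla\psi/\varrho).
\]
If $\alpha_\varrho=0$, the term in $\psi$ cancels the corresponding term of Lemma~\ref{L.thick}. If $\alpha_\varrho\ge1$, then $\|\da(\nabla\psi/\varrho)\|\lesssim N(h)$, because $\dr\psi=\eta$. For the third, multiply \eqref{heat} by $\kappa$ and use $\|Ju\|_{s,k}^2\lesssim\lambda\|u\|_{s,k}^2$. The sum of the three estimates is
\[
\mathcal F'\lesssim(\lambda+\kappa\|\nabla h\|_{s,k})\,\mathcal F .
\]
The thickness equation also gives $\|\de_th\|_{L^\infty}\lesssim\lambda+\kappa\|\nabla h\|_{s,k}$. Since $\int_0^t\kappa\|\nabla h\|_{s,k}\lesssim\sqrt t$, we obtain
\[
\mathcal F(t)\le\cE(0)e^{C(\lambda t+\sqrt t)},\qquad\|h(t)-h_0\|_{L^\infty}\le C(\lambda t+\sqrt t).
\]
As $\lambda\ge1$, these bounds strictly improve the assumed ones while $\lambda t$ is below a fixed constant. Proposition~\ref{P.locH} and a continuity argument complete the proof.\qed

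\section{The non-hydrostatic system}\label{S.nonhydro}

From now on $n\ge s_*$ is an integer and $0<\mu\le1$.

\subsection{Gradient, divergence and curl}
Introduce
\[
v=\sqrt\mu\,w,\qquad\bu=(u,v),\qquad\zeta=\sqrt\mu\,\nabla\eta,\qquad Z=(h,\zeta),\qquad\Psi=(\nabla\psi,0),
\]
and the non-hydrostatic pressure $Q=P-\int_{\rho_0}^\varrho\varrho'h\,d\varrho'$. Let
\[
\nabla_\mu=(\nabla,\mu^{-1/2}\dr),\qquad B=\begin{pmatrix}\mathrm{Id}&\zeta/J\\0&-1/J\end{pmatrix},\qquad A=\frac J\varrho B^\top B,\qquad\cG=B\nabla_\mu .
\]
Note that $B\Psi=\Psi$. For a field $\by=(y,y_z)$ with values in $\RR^d\times\RR$, set
\begin{align*}
\di\by&=\nabla_\mu\cdot(JB^\top\by)=J\nabla\cdot y+\nabla\eta\cdot\dr y-\mu^{-1/2}\dr y_z,\\
\curl\by&=\dr y+\sqrt\mu\,J\nabla y_z+\zeta\,\dr y_z .
\end{align*}
Since $\dr\zeta=-\sqrt\mu\nabla h$, we have $\curl\cG=0$. Since $\zeta$ vanishes at the bottom,
\begin{equation}\label{green}
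(J\by,\cG\phi)=-(\di\by,\phi)\qquad\text{if }y_z|_{\varrho=\rho_1}=0\text{ and }\phi|_{\varrho=\rho_0}=0 .
\end{equation}
The momentum equations and the constraints become
\begin{equation}\label{NH2}
\varrho D\bu+\Psi+\cG Q=0,\qquad\di\bu+\bar u'\cdot\nabla\eta=0,\qquad Q|_{\varrho=\rho_0}=v|_{\varrho=\rho_1}=0 .
\end{equation}
The constraints are equivalent to
\begin{equation}\label{flux}
-I\nabla\cdot(JU)=w-U\cdot\nabla\eta .
\end{equation}
Applying $\sqrt\mu\nabla I$ to the thickness equation, we conclude that $Z$ solves
\begin{equation}\label{eqZ}
Lh=-\nabla\cdot(Ju),\qquad L\zeta=\nabla(v-u\cdot\zeta).
\end{equation}

\begin{lemma}\label{L.divcurl}
If $\|Z\|_{n-1}\le K$, then
\begin{gather}
\|\by\|_n\lesssim\|\by\|_{n,0}+\|\curl(\varrho\by)\|_{n-1}+\sqrt\mu\,\|\di\by\|_{n-1},\label{divcurl}\\
\sqrt\mu\,\|[D,\di]\by\|_{n-1}+\|[D,\curl]\by\|_{n-1}\lesssim\big(1+\|V-\bar u\|_n+\|DZ\|_{n-1}\big)\|\by\|_n.\label{commD}
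\end{gather}
\end{lemma}

\begin{proof}
Up to terms bounded in $H^{n-1}$ by $\|\nabla\by\|_{n-1}+\|\by\|_{n-1}$, the quantities $\varrho^{-1}\curl(\varrho\by)$ and $-\sqrt\mu\di\by$ equal $\dr y+\zeta\dr y_z$ and $\dr y_z-\zeta\cdot\dr y$. This linear system for $\dr\by$ has determinant $1+|\zeta|^2$. Solve it using Lemma~\ref{L.calc}(a), and apply \eqref{absorb} to obtain \eqref{divcurl}.

Both $\sqrt\mu\di$ and $\curl$ are sums of operators $c\,\de$, where $\pm c$ is $1$, $\sqrt\mu J$ or a component of $\zeta$. Since $[D,c\,\de]=(Dc)\de-c(\de V)\cdot\nabla$ and $H^{n-1}$ is an algebra, \eqref{commD} follows.
\end{proof}

\subsection{The pressure reconstruction}
The following estimate is of a standard type; compare \cite[Chapter~2]{Lannes}, \cite{DLS} and \cite[Lemma~4.1]{BD}.

\begin{lemma}\label{L.ell}
Let $m>\frac{d+3}2$ be an integer. Let $A=\bar A(\varrho)+\tilde A$ be symmetric, with $A\ge K^{-1}$ and $|\bar A|_{W^{m,\infty}}+\|\tilde A\|_m\le K$. For $F\in H^m$ and $r\in H^{m-1}$ there is a unique $Q=\sQ_A(F,r)\in H^1$ vanishing at $\varrho=\rho_0$ such that
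\[
(A\nabla_\mu Q+F,\nabla_\mu\phi)=(r,\phi)\qquad\text{for all }\phi\in H^1\text{ with }\phi|_{\varrho=\rho_0}=0 .
\]
It belongs to $H^{m+1}$, and
\[
\|\nabla_\mu Q\|_m\lesssim\|F\|_m+\min\big(\|r\|_{m-1},\sqrt\mu\,\|r\|_m\big).
\]
\end{lemma}

\begin{proof}
Write $X=\nabla_\mu Q$, and let $Y$ be the right-hand side of the estimate. Poincar\'e's inequality gives $\|Q\|\lesssim\sqrt\mu\|X\|$. The Lax--Milgram lemma thus gives existence, uniqueness and $\|X\|\lesssim Y$. For smooth coefficients and data, $Q$ has all derivatives in $L^2$ by the method of difference quotients. By approximation it suffices to prove the estimate in that case.

Take $\phi=\de^{2\alpha}Q$ with $\alpha\in\cT_m$. The term $(\da r,\da Q)$ is bounded by $C\sqrt\mu\|r\|_m\|X\|_{m,0}$. It is also bounded by $C\|r\|_{m-1}\|X\|_{m,0}$, as one sees by moving a derivative onto $Q$ when $\alpha\neq0$. With Lemma~\ref{L.calc}(c) for $[\da,A]X$, we get
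\[
\|X\|_{m,0}\lesssim Y+\|X\|_{m-1}.
\]
Next, denoting horizontal and vertical components by the subscripts $x$ and $z$, we have
\[
\dr X_x=\sqrt\mu\,\nabla X_z,\qquad\dr(AX+F)_z=-\sqrt\mu\,\nabla\cdot(AX+F)_x-\sqrt\mu\,r .
\]
Since $A_{zz}\ge K^{-1}$, these identities give $\|\dr X\|_{m-1}\lesssim\|\nabla X\|_{m-1}+\|X\|_{m-1}+Y$. By \eqref{absorb}, $\|X\|_m\lesssim Y+\|X\|_{m-1}$. Finally \eqref{interp} replaces $\|X\|_{m-1}$ by $\|X\|\lesssim Y$.
\end{proof}

We use the lemma with $A=\frac J\varrho B^\top B$, as follows. Suppose that $\varrho\bm a+\Psi+\cG Q=\bff$ and $Q|_{\varrho=\rho_0}=0$. Then, by \eqref{green},
\begin{equation}\label{equiv}
\di\bm a=r\ \text{ and }\ a_z|_{\varrho=\rho_1}=0\qquad\Longleftrightarrow\qquad Q=\sQ_A\Big(A\Psi-\frac J\varrho B^\top\bff,\ r\Big).
\end{equation}

\subsection{Small-time well-posedness}

\begin{proposition}\label{P.locNH}
Fix $\kappa$, $\mu$ and profiles $\bar h\in W^{n,\infty}$, $\bar u\in W^{n+1,\infty}$. Suppose that $(Z_0,\bu_0)\in H^n$ satisfies \eqref{constraint} and $\inf J_0>0$. Then \eqref{NH}--\eqref{constraint} has a unique strong solution on some interval $[0,\tau]$, and
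\[
(Z,\bu)\in C([0,\tau];H^n),\qquad(\nabla Z,\nabla_\mu Q)\in L^2_\tau H^n .
\]
The time $\tau>0$ depends only on upper bounds for $\|(Z_0,\bu_0)\|_n$ and $1/\inf J_0$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(h,u)$ with $h(0)=h_0$ and $|(h,u)|_{X^n}\le R$, where
\[
|(h,u)|_{X^m}=\|(Z,u)\|_{L^\infty_\tau H^m}+\|\nabla Z\|_{L^2_\tau H^m}+\|\de_tZ\|_{L^2_\tau H^{m-1}} .
\]
For small $\tau$ we have $J\ge\frac12\inf J_0$ on $\mathcal K$. Below, $\beta(t)$ denotes functions with $|\beta|_{L^2_\tau}\le C_R$. An element of $\mathcal K$ determines $D$, $\cG$, $\di$, $A$ and $\Psi$, and $\|V-\bar u\|_n+\|DZ\|_{n-1}+\|\Psi\|_n\le\beta$.

\emph{The iteration.} Let $\bu^+$ solve, with data $\bu_0$,
\[
\varrho D\bu^++\Psi+\cG Q^+=0,\qquad Q^+=\sQ_A(A\Psi,r^+),\qquad r^+=-[D,\di]\bu^+-\bar u'\cdot D\nabla\eta .
\]
By \eqref{commD} and Lemma~\ref{L.ell}, the map $\bu^+\mapsto\cG Q^+$ is affine, with $\|\cG Q^+\|_n\le\beta(1+\|\bu^+\|_n)$. We therefore have a linear transport equation with a bounded perturbation. It has a unique solution, and
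\[
\|\bu^+\|_{L^\infty_\tau H^n}\le(\|\bu_0\|_n+C_R\sqrt\tau)e^{C_R\sqrt\tau}.
\]
By \eqref{equiv}, $D(\di\bu^++\bar u'\cdot\nabla\eta)=0$, and $Dv^+=0$ at the bottom. Hence $\bu^+$ satisfies the constraints associated with $\eta$.

Now put $U^+=\bar u+u^+$ and solve $(\de_t-\kappa\Delta)h^+=-\nabla\cdot(JU^+)$ with data $h_0$. By \eqref{flux},
\[
(\de_t-\kappa\Delta)\zeta^+=\nabla(v^+-U^+\cdot\zeta).
\]
So $Z^+$ solves a heat equation whose flux is at most $C_R\sqrt\tau$ in $L^2_\tau H^n$. By \eqref{heat} with $\bar u=0$, the map $(h,u)\mapsto(h^+,u^+)$ preserves $\mathcal K$ if $R$ is large and $\tau$ is small.

\emph{Contraction.} Take two elements of $\mathcal K$ at distance $\Lambda$ in $X^{n-1}$, and denote differences by $\mathrm d$. Then
\[
\mathrm dQ^+=\sQ_{A_1}\big(\mathrm dA\,(\nabla_\mu Q_2^++\Psi_2)+A_1\mathrm d\Psi,\ \mathrm dr^+\big).
\]
The function $r^+$ is polynomial in $(Z,\de\bu^+)$ and linear in $(DZ,\de V)$. Since $H^{n-2}$ is an algebra,
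\[
\|\mathrm dr^+\|_{n-2}+\|(\mathrm dV,\mathrm d\Psi)\|_{n-1}\le\beta\,(\Lambda+\|\mathrm d\bu^+\|_{n-1}).
\]
Lemma~\ref{L.ell} with $m=n-1$ gives the same bound for $\|\mathrm d(\cG Q^+)\|_{n-1}$. Then \eqref{transport} gives $\|\mathrm d\bu^+\|_{L^\infty_\tau H^{n-1}}\le C_R\sqrt\tau\Lambda$. By \eqref{heat}, the distance between the images is at most $C_R\sqrt\tau\Lambda$. As $\mathcal K$ is complete in $X^{n-1}$, there is a fixed point for small $\tau$. It solves the system and has the stated regularity.

\emph{Uniqueness.} Consider any strong solution. The first equation of \eqref{eqZ} gives $\nabla h\in L^2_\tau H^{s_*}$, and hence $\zeta\in L^2_\tau H^{s_*}$. The second then shows that the solution has finite $X^{s_*}$ norm. Applying $D$ to the constraints and using \eqref{equiv}, we see that it is a fixed point of the map above. The contraction estimate with $n=s_*$ gives uniqueness.
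\end{proof}

\section{Convergence}\label{S.conv}

Throughout Sections~\ref{S.consist}--\ref{S.energy}, the profiles satisfy $|\bar h|_{W^{n+4,\infty}}+|\bar u'|_{W^{n+3,\infty}}\le\bar M$, and $0<M_0\le M$. We are given a solution $(h^\h,u^\h)$ of \eqref{HY} on $[0,T]$ such that
\begin{equation}\label{hyp}
\lambda T\le K,\qquad K^{-1}\le J^\h\le K,\qquad N_{n+4}(h^\h)+\|u^\h\|_{n+4}\le KM_0 .
\end{equation}

\subsection{Consistency}\label{S.consist}
Define $w^\h$ by \eqref{constraint}, that is, $w^\h=-I(J^\h\nabla\cdot u^\h+\nabla\eta^\h\cdot\dr U^\h)$. The equations \eqref{HY} and the product estimates give
\begin{equation}\label{hbounds}
\|(Z^\h,\bu^\h,\nabla\eta^\h)\|_{n+2}+\|\de_t(Z^\h,u^\h)\|_{n+1}+\|D^\h w^\h\|_{n+1}\lesssim M_0 .
\end{equation}
The pressure corrector is
\[
Q^{\rm c}=\mu\int_{\rho_0}^\varrho\varrho'J^\h D^\h w^\h\,d\varrho',\qquad\text{so that}\qquad\|Q^{\rm c}\|_{n+1}\lesssim\mu M_0 .
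\]

Let $(h,\bu,Q)$ be the solution of Proposition~\ref{P.locNH} with the same initial data. The symbols $J,V,D,\cG,\di,\curl$ refer to this solution. A dot denotes the difference between a non-hydrostatic quantity and its hydrostatic counterpart, and $\dot Q=Q-Q^{\rm c}$. The equations \eqref{eqZ} hold for both solutions. Subtracting, we find
\begin{gather}
L\dot h=-\nabla\cdot(J\dot u+\dot hu^\h),\qquad L\dot\zeta=\nabla(\dot v-\dot u\cdot\zeta-u^\h\cdot\dot\zeta),\label{dZ}\\
\varrho D\dot\bu+\dot\Psi+\cG\dot Q=\bff,\qquad\di\dot\bu=-g,\qquad\dot Q|_{\varrho=\rho_0}=\dot v|_{\varrho=\rho_1}=0,\label{du}
\end{gather}
where
\begin{align*}
g&=\dot h\,\nabla\cdot u^\h+\nabla\dot\eta\cdot\dr U^\h,\\
\bff&=-\varrho\,\dot V\cdot\nabla\bu^\h-\Big(\nabla Q^{\rm c}+\frac{\nabla\eta}J\dr Q^{\rm c},\ \frac{\dot h}J\,\varrho D^\h v^\h\Big),\qquad
\dot V=\dot u-\kappa\frac{\nabla\dot h}J+\kappa\frac{\dot h\,\nabla h^\h}{JJ^\h}.
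\end{align*}

We measure the difference by
\[
E=N_n(\dot h)^2+\|\dot\bu\|_n^2+\theta\|\dot Z\|_n^2 ,
\]
and work on a subinterval $[0,T']$ of $[0,T]$ on which
\begin{equation}\label{boot}
E(t)+\kappa\theta\int_0^t\|\nabla\dot Z\|_n^2\le c^2\theta .
\end{equation}
Here $c\in(0,1]$ is fixed so that $\|\dot Z\|_n\le c$ implies $\|\dot h\|_{L^\infty}\le1/(2K)$. Put $b=\kappa\|\nabla Z\|_n$. From \eqref{hyp}--\eqref{hbounds} and \eqref{boot} we get
\begin{equation}\label{coef}
\begin{gathered}
J\approx1,\qquad\|Z\|_n\lesssim1,\qquad N_n(h)+\|\bu\|_n+\|Z\|_{n-1}+\|V-\bar u\|_{n-1}\lesssim\sqrt\theta,\\
\|V-\bar u\|_n\lesssim1+b,\qquad\int_0^{T'}\lambda(1+b^2)\,dt\lesssim1 .
\end{gathered}
\end{equation}
The last bound uses $\lambda\kappa^2=\kappa\theta$. All source terms will be bounded by
\[
\cR=\mu M_0+(1+b)E^{1/2}+\kappa\|\nabla\dot Z\|_n .
\]

\subsection{Control of the sources and of the pressure}

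\begin{lemma}\label{L.source}
Let $r=\di D\dot\bu$ and $\omega=\curl(\varrho\dot\bu)$. Under \eqref{boot},
\begin{gather}
\ddt\theta\|\dot Z\|_n^2+\kappa\theta\|\nabla\dot Z\|_n^2\le C\lambda E,\label{estZ}\\
\|\bff\|_n+\sqrt\mu\,\|r\|_{n-1}+\|D\omega\|_{n-1}\lesssim\cR.\label{estS}
\end{gather}
\end{lemma}

\begin{proof}
The fluxes in \eqref{dZ} are bounded in $H^n$ by $C(\|\dot\bu\|_n+M_0\|\dot Z\|_n)\lesssim E^{1/2}$. Multiplying \eqref{heat} by $\theta$ gives \eqref{estZ}. Since $D\dot Z=L\dot Z+\kappa\Delta\dot Z+(V-\bar u)\cdot\nabla\dot Z$, we also obtain
\begin{equation}\label{DZ}
\|D\dot Z\|_{n-1}\lesssim E^{1/2}+\kappa\|\nabla\dot Z\|_n,\qquad\text{and hence}\qquad\|DZ\|_{n-1}\lesssim1+b .
\end{equation}
In $\bff$ we write $\nabla\eta=\nabla\eta^\h+\mu^{-1/2}\dot\zeta$. This gives
\[
\|\bff\|_n\lesssim\mu M_0+M_0(\|\dot V\|_n+\|\dot Z\|_n)\lesssim\cR .
\]
Finally, apply $D$ to the second equation of \eqref{du} and $\curl$ to the first. As $\curl\cG=0$ and $\curl\dot\Psi=\nabla\dot\eta$,
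\[
r=-[D,\di]\dot\bu-Dg,\qquad D\omega=[D,\curl](\varrho\dot\bu)+\curl\bff-\nabla\dot\eta .
\]
The commutators are controlled by \eqref{commD}, \eqref{coef} and \eqref{DZ}. The function $\sqrt\mu\,g$ is linear in $\dot Z$, with coefficients given by $\de U^\h$. Therefore $\sqrt\mu\|Dg\|_{n-1}\lesssim\|D\dot Z\|_{n-1}+\|\dot Z\|_{n-1}\lesssim\cR$.
\end{proof}

\begin{lemma}\label{L.press}
Under \eqref{boot}, for every $\alpha\in\cT_n$,
\[
\|\da\dot Q\|+\|\nabla_\mu\dot Q\|_{n-1}\lesssim\cR,\qquad\|\bar u'\,\da\dot Q\|\lesssim\sqrt\theta\,\cR .
\]
\end{lemma}

\begin{proof}
By \eqref{equiv}, $\dot Q=\sQ_A(A\dot\Psi-\frac J\varrho B^\top\bff,r)$. Since $\|\dot\Psi\|_{n-1}\lesssim E^{1/2}$, the first estimate follows from \eqref{estS} and Lemma~\ref{L.ell} with $m=n-1$.

For the second, let $\bar A$ be the value of $A$ at $Z=0$. By linearity $\dot Q=Q_0+Q_1+Q_2$, where
\begin{gather*}
Q_0=\sQ_{\bar A}(\bar A\dot\Psi,0),\qquad Q_1=\sQ_A\big((A-\bar A)(\nabla_\mu Q_0+\dot\Psi),0\big),\\
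Q_2=\sQ_A\Big(-\frac J\varrho B^\top\bff,r\Big).
\end{gather*}
The term $Q_1$ is small. Indeed $\|A-\bar A\|_{n-1}\lesssim\|Z\|_{n-1}\lesssim\sqrt\theta$, so two applications of Lemma~\ref{L.ell} with $m=n-1$ give $\|\da Q_1\|\lesssim\sqrt\theta E^{1/2}$.

The other two terms are bounded in $\varrho$, which lets us use $|\bar u'|_{L^2}=\delta\le\sqrt\theta$. For $Q_2$, Lemma~\ref{L.ell} with $m=n$ gives
\[
\sup_\varrho|\da Q_2|_{L^2_x}\lesssim\|\dr Q_2\|_n\lesssim\sqrt\mu\,(\|\bff\|_n+\|r\|_{n-1})\lesssim\cR .
\]
For $Q_0$, let $q$ and $\chi$ be the Fourier transforms in $x$ of $Q_0$ and $\dot\psi$. For almost every $\xi$,
\[
-\dr\Big(\frac{\dr q}{\varrho\bar h}\Big)+\mu|\xi|^2\frac{\bar h}\varrho\,(q+\chi)=0,\qquad q(\rho_0)=0,\qquad\dr q(\rho_1)=0 .
\]
Let $\ell=\sup_\varrho|\chi|$ and let $\gamma\in\mathbb C$ with $|\gamma|=1$. Multiply the equation by $\gamma$, take the real part, and test with $(\operatorname{Re}(\gamma q)-\ell)_+$. Both resulting terms are nonnegative, so this test function vanishes. Hence $|q|\le\ell$. The definition of $\psi$ then gives
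\[
\|\bar u'\,\da Q_0\|^2\lesssim\delta^2\int_{\RR^d}|\xi^\alpha|^2\sup_\varrho|\chi|^2\,d\xi\lesssim\delta^2\|\da\dot h\|_*^2\le\theta E .\qedhere
\]
\end{proof}

\subsection{The energy estimate; proof of Theorem~\ref{T2}}\label{S.energy}

\begin{proposition}\label{P.main}
Under \eqref{hyp} and \eqref{boot},
\[
E(t)+\kappa\theta\int_0^t\|\nabla\dot Z\|_n^2\le C_*\mu^2M_0^2\qquad\text{on }[0,T'],
\]
where $C_*$ depends only on $n,\bar M,M,K$ and $d,\rho_0,\rho_1$.
\end{proposition}

\begin{proof}
Set
\[
\cE_1=N_n(\dot h)^2+\sum_{\alpha\in\cT_n}(\varrho J\da\dot\bu,\da\dot\bu)+\|\omega\|_{n-1}^2 .
\]
By \eqref{divcurl} and $\|g\|_{n-1}\lesssim N_n(\dot h)$, we have $\cE_1+\theta\|\dot Z\|_n^2\approx E$. By \eqref{transport} and \eqref{estS},
\begin{equation}\label{estO}
\ddt\|\omega\|_{n-1}^2\le C\cR^2 .
\end{equation}

Let $\alpha\in\cT_n$. Applying $\da$ to \eqref{du} gives
\[
\varrho D\da\dot\bu+\da\dot\Psi+\cG\da\dot Q=\da\bff-\varrho[\da,V]\cdot\nabla\dot\bu-[\da,B]\nabla_\mu\dot Q .
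\]
The right-hand side is $O(\cR)$ in $L^2$, by \eqref{estS}, \eqref{commV}, Lemma~\ref{L.calc}(c) and Lemma~\ref{L.press}. Test with $J\da\dot\bu$, and use \eqref{weighted} and \eqref{green}:
\begin{equation}\label{estU}
\ddt(\varrho J\da\dot\bu,\da\dot\bu)+2(\nabla\da\dot\psi,J\da\dot u)\le2(\da\dot Q,\di\da\dot\bu)+C\cR^2 .
\end{equation}
By the second equation of \eqref{du},
\[
-\di\da\dot\bu=\bar u'\cdot\nabla\da\dot\eta+\da\big(\dot h\nabla\cdot u^\h+\nabla\dot\eta\cdot\dr u^\h\big)+[\da,h]\nabla\cdot\dot u+[\da,\nabla\eta]\cdot\dr\dot u .
\]
The terms after the first are bounded in $L^2$ by a constant times
\[
M_0\big(\|\dot h\|_n+\|\nabla\dot\eta\|_n\big)+\big(1+\|\nabla\dot\eta\|_n\big)\|\dot u\|_n\lesssim E^{1/2}+\sqrt\theta\,\|\nabla\dot\eta\|_n .
\]
The first term is handled by the second estimate of Lemma~\ref{L.press}. Since $\|\nabla\dot\eta\|_n\lesssim N_n(\nabla\dot h)$, Young's inequality gives
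\[
2\sum_{\alpha\in\cT_n}|(\da\dot Q,\di\da\dot\bu)|\le C\cR^2+C\sqrt\theta\,\cR\,N_n(\nabla\dot h)\le\kappa N_n(\nabla\dot h)^2+C\lambda\cR^2 .
\]

Now add \eqref{estO}, the inequalities \eqref{estU}, and Lemma~\ref{L.thick} with $s=k=n$ and $y=u^\h$. The terms in $\dot\psi$ cancel, and we are left with
\[
\cE_1'\le C\lambda\cR^2\le C_1\Big(\lambda\mu^2M_0^2+\lambda(1+b^2)E+\kappa\theta\|\nabla\dot Z\|_n^2\Big).
\]
The last term is a multiple of the dissipation in \eqref{estZ}; this is the reason for the weight $\theta$. Thus $\cE=\cE_1+(C_1+1)\theta\|\dot Z\|_n^2\approx E$ satisfies
\[
\cE'+\kappa\theta\|\nabla\dot Z\|_n^2\le C\lambda(1+b^2)\,\cE+C\lambda\mu^2M_0^2,\qquad\cE(0)=0 .
\]
Gronwall's lemma and the last bound of \eqref{coef} give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $n=\max(s+1,s_*)$. Then $n+4\le s+p$, so Theorem~\ref{T1} provides \eqref{hyp}. Choose the constant in \eqref{small} so that $C_*\mu^2M_0^2\le c^2\theta/2$.

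Condition \eqref{boot} holds near $t=0$, and Proposition~\ref{P.main} improves it by a factor $2$ wherever it holds. It therefore persists in $[0,T]$ for as long as the solution exists. It keeps $\|(Z,\bu)\|_n$ and $1/J$ bounded, so Proposition~\ref{P.locNH} extends the solution to all of $[0,T]$ and gives uniqueness. Finally,
\[
\|\dot h\|_s+\|\dot u\|_s\lesssim E^{1/2}\lesssim\mu M_0 .\qedhere
\]
\end{proof}

\subsection{Large values of $\mu$}\label{S.large}
This subsection is not used above. We show that, for large $s$, the condition $\mu\le\kappa/(CM_0^2)$ with no upper bound on $\mu$ does not imply an error bound $C\mu$ in $H^s$.

Take $\kappa=1$, $\bar h=1$, $\bar u=0$, $u_0=w_0=0$ and $h_0=\varepsilon\varphi(x)$, where $0\ne\varphi\in C_c^\infty(\RR^d)$ and $\varepsilon=\mu^{-2}$. Let $\mu\to\infty$. Then $\mu M_0^2\to0$, and $T$ stays above some $T_0>0$. Suppose that the error bound holds. Then the non-hydrostatic solution satisfies $\|(\eta,u)\|_s\lesssim\mu$ and, by \eqref{constraint}, $\|w\|_{s-1}\lesssim\mu^2$.

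By \eqref{weighted} and \eqref{green}, the energy $\|h\|_*^2+(\varrho J\bu,\bu)$ is nonincreasing. Hence $\|\eta\|\lesssim\varepsilon$, and interpolation gives $J\ge\frac12$. It follows that $\|u\|+\sqrt\mu\|w\|\lesssim\varepsilon$. Fix $m=s_*+5$. If $s$ is large enough, interpolation yields
\[
\|(\eta,u)\|_m\lesssim\varepsilon\mu^{1/8},\qquad\|w\|_m\lesssim\varepsilon\mu^{-1/4}.
\]
So $w=o(\varepsilon)$, and all quadratic terms are $o(\varepsilon)$, even after multiplication by $\mu$.

We now work on the surface $\varrho=\rho_0$, with errors measured in $L^2(\RR^d)$. By \eqref{constraint} and \eqref{flux}, $\nabla\cdot u=o(\varepsilon)$ and $\de_t\eta-\Delta\eta=o(\varepsilon)$. Since $Q=0$ there, the momentum equations give
\[
D(u+\mu w\nabla\eta)+\nabla\eta=\mu wD\nabla\eta .
\]
Taking the divergence, we find $\de_t\big(\nabla\cdot(u+\mu w\nabla\eta)+\eta\big)=o(\varepsilon)$. Hence $\eta(T_0)=\eta_0+o(\varepsilon)$. But the heat equation gives $\eta(T_0)=e^{T_0\Delta}\eta_0+o(\varepsilon)$. This forces $e^{T_0\Delta}\varphi=\varphi$, a contradiction.

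\appendix
\section{Product, quotient and commutator estimates}\label{S.app}

We use the following classical estimates on $\RR^d$; see \cite[Chapter~2]{BCD} or \cite[Appendix~B]{Lannes}. First,
\begin{equation}\label{law}
|fg|_{H^c}\lesssim|f|_{H^a}|g|_{H^b}\qquad\text{if }0\le c\le\min(a,b)\text{ and }a+b-c>d/2 .
\end{equation}
Second, for $a>0$ and smooth $\Phi$ with $\Phi(0)=0$,
\begin{equation}\label{moser}
|fg|_{H^a}\lesssim|f|_{L^\infty}|g|_{H^a}+|g|_{L^\infty}|f|_{H^a},\qquad|\Phi(f)|_{H^a}\le C(\Phi,|f|_{L^\infty})|f|_{H^a}.
\end{equation}
On a bounded interval we have $|y|_{L^\infty}^2\lesssim|y|_{L^2}|y|_{H^1}$ and, for $j<m$, $\sigma\ge1$ and $\epsilon>0$,
\[
\sigma^{m-j}|y^{(j)}|_{L^2}\le\epsilon|y^{(m)}|_{L^2}+C_\epsilon\sigma^m|y|_{L^2}.
\]
Apply these two inequalities to the Fourier transform in $x$, with $\sigma=(1+|\xi|^2)^{1/2}$. For $m\ge1$ we get
\begin{gather}
\|f\|_{L^\infty_\varrho H^{m-1/2}_x}\lesssim\|f\|_{m,1},\label{trace}\\
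\|\nabla f\|_{m-1}\le\epsilon\|f\|_m+C_\epsilon\|f\|_{m,0},\qquad\|f\|_{m-1}\le\epsilon\|f\|_m+C_\epsilon\|f\|.\label{interp}
\end{gather}
In particular, for $f\in H^m$,
\begin{equation}\label{absorb}
\|\dr f\|_{m-1}\lesssim\|\nabla f\|_{m-1}+\|f\|_{m-1}+Y\quad\Longrightarrow\quad\|f\|_m\lesssim\|f\|_{m,0}+Y .
\end{equation}

\begin{lemma}\label{L.calc}
Let $1\le j\le m$ be integers with $m>\frac{d+1}2$. Let $J=\bar h+h\ge K^{-1}$, with $|\bar h|_{W^{j,\infty}}\le K$.
\begin{enumerate}
\item[(a)] $H^{m,j}$ is an algebra embedded in $L^\infty$, and $\|f/J\|_{m,j}\le C(K,\|h\|_{m,j})\|f\|_{m,j}$.
\end{enumerate}
If moreover $j\ge2$ and $m>\frac{d+3}2$, then:
\begin{enumerate}
\item[(b)] $\|f/J\|_{m,j}\le C(K,\|h\|_{m-1,j-1})\big(\|f\|_{m,j}+\|h\|_{m,j}\|f\|_{m-1,j-1}\big)$;
\item[(c)] $\|[\da,f]g\|\lesssim\|f\|_{m,j}\|g\|_{m-1,\min(j,m-1)}$ for $|\alpha|\le m$ and $\alpha_\varrho\le j$.
\end{enumerate}
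\end{lemma}

\begin{proof}
(a) The embedding follows from \eqref{trace}. We must bound $\dr^i(fg)$ and $\dr^i(f/J)$ in $L^2_\varrho H^{m-i}_x$ for $i\le j$. For $i=0$, use \eqref{moser} at each $\varrho$.

For $i\ge1$, expand by the Leibniz and chain rules. Each term is a product of a bounded function of $\varrho$, a nonpositive power of $J$, and vertical derivatives of $f,g,h$ of total order at most $i$. Put a derivative of the highest order $i_0$ in $L^2_\varrho H_x^{m-\max(i_0,1)}$. Any other derivative has order $l\le j-1$, so it lies in $L^\infty_\varrho H_x^{m-1/2-l}$ by \eqref{trace}. By \eqref{law}, multiplication by it maps $H^c_x$ to $H^{c-l}_x$ for $l\le c\le m-1$. By \eqref{moser}, a power of $J$ is a bounded function of $\varrho$ plus an element of $L^\infty_\varrho H^{m-1/2}_x$, so it costs no derivative. The product thus lies in $L^2_\varrho H^{m-i}_x$.

(b) We have $\|F\|_{m,j}\approx\|F\|_{m-1,j-1}+\|\de F\|_{m-1,j-1}$. Apply (a) in $H^{m-1,j-1}$ to $\de(f/J)=\de f/J-f\,\de J/J^2$.

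(c) The commutator is a sum of terms $\de^\beta f\,\de^\gamma g$ with $\beta+\gamma=\alpha$ and $\beta\ne0$. If $\beta_\varrho<j$ and $|\beta|<m$, put the factors in $L^\infty_\varrho H_x^{m-|\beta|-1/2}$ and $L^2_\varrho H_x^{m-1-|\gamma|}$. Otherwise $\gamma_\varrho=0$ and $|\gamma|\le m-2$, and we put them in $L^2_\varrho H_x^{m-|\beta|}$ and $L^\infty_\varrho H_x^{m-3/2-|\gamma|}$. In both cases the exponents are nonnegative and their sum is at least $m-\frac32>\frac d2$, so \eqref{law} applies.
\end{proof}

\begin{lemma}\label{L.dual}
We have $\|f\|_*\lesssim\|f\|_{L^1_\varrho L^2_x}$ and $\|fg\|_*\lesssim\|f\|_*\|g\|_{L^\infty_xH^1_\varrho}$. For $s,k$ as in Theorem~\ref{T1} and $\alpha\in\cT_s$,
\[
\|\da(fg)\|_*\lesssim N_{s,k}(f)\,\|g\|_{s,k}.
\]
\end{lemma}

\begin{proof}
The first bound is Minkowski's inequality. The second follows from the identity $I(fg)=g\,If+I(\dr g\,If)$ and the Cauchy--Schwarz inequality in $\varrho$.

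For the third, expand $\da(fg)$. The term $g\,\da f$ is covered by the second bound, since $\|g\|_{L^\infty_xH^1_\varrho}\lesssim\|g\|_{s,1}$. In every other term $f$ carries at most $s-1$ derivatives. By \eqref{law}, such a term is bounded in $L^1_\varrho L^2_x$ by $C\|f\|_{s-1,0}\|g\|_{s,0}$, and the first bound applies.
\end{proof}

\end{document}
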